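\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{{\tt opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Norms}{\mathcal{N}}
\newcommand{\Win}{\mathcal{W}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\contkp}{\textsf{Cont-$(k,p)$-Clustering}}

\title{When Is Discretization Free?\\ A Dichotomy for Continuous Clustering in Normed Spaces}
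\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a continuous clustering problem, centers may be placed anywhere in the ambient space. Restricting them to the input points costs a factor $\beta=2^p$ when the objective is the sum of $p$-th powers of distances. This loss can be avoided in Euclidean space, while Cohen-Addad, Karthik, and Lee showed that for constant $k$ it cannot be avoided in $\ell_\infty$. Chakrabarty, Negahbani, and Sarkar asked whether the loss is inherent.

We answer this question for every infinite-dimensional Banach space $X$, considered up to bounded distortion of its norm. The loss either vanishes or must be paid in full, and the deciding property is Rademacher type.

If $X$ has nontrivial type, we compute in polynomial time a set of candidate centers that contains, for every point of the space, a substitute that is at most $1+\eps$ times as far from \emph{each} client. The size of this set does not depend on the dimension, and the algorithm only needs to evaluate the norm. Thus continuous $k$-median has a $(1+2/e+\eps)$-approximation in $\ell_q$ and in the Schatten-$q$ norm for all $1<q<\infty$, and in all their bounded renormings. We also give a $(1+\eps)$-approximation for $k$-median and $k$-means in time $f(k,\eps)$ times a fixed polynomial.

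If $X$ has no nontrivial type, then candidate sets that beat the factor $2$ can require exponential size. Moreover, under the Exponential Time Hypothesis, no $(2^p-\eps)$-approximation runs in time $f(k)$ times a polynomial. The best ratio achievable in such time is therefore exactly $1$ or exactly $\beta$.
\end{abstract}

\section{Introduction}

In center-based clustering we are given a set $C$ of $n$ clients in a metric space, and we choose $k$ centers so as to minimize the sum of $p$-th powers of the distances from clients to their nearest centers. The cases $p=1$ and $p=2$ are $k$-median and $k$-means. In the \emph{discrete} version, the centers come from a list that is part of the input. In the \emph{continuous} version, which is the usual one in data analysis, every point of the space is allowed.

The discrete version is by now well understood. For $k$-median, a $(2+\eps)$-approximation~\cite{CGLSS,BGH} was followed by ratios below $2$~\cite{Buhai,Byrka26} and by a $(1+2/e+\eps)$-approximation~\cite{OAI}, which matches the known hardness. For $k$-means there is a $(5+\eps)$-approximation~\cite{BGH}, and uncapacitated facility location (UFL) is approximable to its threshold $\alpha_*\approx1.463$~\cite{HMM}. All of these algorithms need the list of candidate centers.

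One can always use $C$ itself as the list, at the price of a factor $\beta=2^p$. Two geometries show opposite behavior. In Euclidean space, better lists remove the factor altogether~\cite{IKI,BHI,KSS}. In $\ell_\infty$, Cohen-Addad, Karthik, and Lee~\cite{CKL} proved that ratios below $2$ for $k$-median and below $4$ for $k$-means are NP-hard even for constant $k$, where the discrete problem is trivial. Chakrabarty, Negahbani, and Sarkar~\cite{CNS} asked whether the factor $\beta$ is a necessary cost of passing from discrete to continuous problems, and showed that part of it can be saved for several objectives. The two examples show that a full answer has to depend on the space. We therefore ask:
\begin{quote}\emph{
In which spaces does the factor $\beta$ have to be paid, and how much of it?
}\end{quote}

\subsection{Our Results}

We answer this question for normed spaces. For a Banach space $X$, let $\Norms(X,D)$ be the family of finite-dimensional norms that embed linearly in $X$ with distortion at most $D$. The dimension is part of the input. Our algorithms see the norm only through an evaluation oracle, and are not given the embedding. Call a set $F$ \emph{$\alpha$-dominating} for $C$ if for every point $o$ of the space there is $z\in F$ with
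\[
\norm{v-z}\le\alpha\norm{v-o}\qquad\text{for all }v\in C.
\]
The set $C$ is always $2$-dominating, and this is the source of the factor $\beta$.

The dividing line is a classical notion, recalled in Section~\ref{sec:prelim}: $X$ has \emph{nontrivial type} exactly when it does not contain almost isometric copies of $\ell_1^m$ for all $m$. Examples include $\ell_q$, $L_q$ and the Schatten-$q$ classes for $1<q<\infty$, all uniformly convex or uniformly smooth spaces, and even some non-reflexive spaces~\cite{James}.

\begin{theorem}\label{thm:main}
Let $X$ be an infinite-dimensional Banach space, and fix a positive integer $p$.
\begin{enumerate}
\item[(A)] Suppose that $X$ has nontrivial type, and fix $D\ge1$. For norms in $\Norms(X,D)$:
\begin{enumerate}
\item[(A1)] for each fixed $\eps>0$, a $(1+\eps)$-dominating set of size $n^{O(1)}$ can be computed in deterministic polynomial time;
\item[(A2)] \contkp{} has a randomized $(1+\eps)$-approximation that runs in time $f(k,\eps)$ times a fixed polynomial in the input size.
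\end{enumerate}
\item[(B)] Suppose that $X$ has no nontrivial type. For norms in $\Norms(X,5)$:
\begin{enumerate}
\item[(B1)] for every $\alpha<2$, an $\alpha$-dominating set may need $2^{n/2}$ points;
\item[(B2)] assuming the Exponential Time Hypothesis (ETH), for no $\eps>0$ does \contkp{} have a $(2^p-\eps)$-approximation in time $f(k)$ times a polynomial in the input size.
\end{enumerate}
\end{enumerate}
\end{theorem}

The theorem has the following consequences.
\begin{itemize}
\item \textbf{With nontrivial type, discrete algorithms carry over with loss $1+\eps$.} Domination holds client by client, so one set $F$ serves for $k$-median, $k$-means, UFL with uniform opening cost ($\lambda$-UFL), individually fair $k$-median, and $k$-center with outliers. These are all the problems considered in~\cite{CNS}. The discrete algorithms cited above give the ratios $1+2/e+\eps$ for $k$-median, $5+\eps$ for $k$-means, and $\alpha_*+\eps$ for $\lambda$-UFL. Using $C$ as the list, the same algorithms guarantee only about $3.47$, $20$ and $2.93$.

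\item \textbf{The parameterized threshold is $1$ or $\beta$.} A ratio of $2^p+\eps$ is achievable in time $f(k,\eps)\,\poly(n)$ in every metric space (Proposition~\ref{prop:beta}). So, under randomized ETH, the infimum of the ratios achievable in fixed-parameter time on all the families $\Norms(X,D)$ is $1$ in case (A) and $2^p$ in case (B). No intermediate value occurs.

\item \textbf{Polynomial time has the same dividing line.} Under ETH, continuous $k$-median can be approximated within a constant below $2$ on all the families $\Norms(X,D)$ if and only if $X$ has nontrivial type. The same holds for $\lambda$-UFL.

\item \textbf{Part (B2) is unlikely to follow from NP-hardness.} For bounded renormings of $\ell_1^m$, and for the trace norm, we compute $(1+\eps)$-dominating sets in quasi-polynomial time (Proposition~\ref{prop:qp}).
\end{itemize}

\subsection{Our Technical Insight}

In Euclidean space, a good center is found near the affine hull of a few sampled clients. In other norms it need not lie there. Gradient descent offers another route, but it needs a uniformly convex regularizer. A space of nontrivial type need not have one, and an evaluation oracle would not reveal it.

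We instead work with \emph{dual certificates}. For every tuple of $s=O(1)$ clients we solve the $1$-median problem, and we keep the linear functionals that certify its optimum. These polynomially many functionals define a seminorm $\norm{\cdot}_\Phi$, which may underestimate individual distances badly. Our main observation is that its underestimates can be realized: for every point $x$ there is \emph{another} point whose true distances to all the clients are essentially at most the $\Phi$-distances from $x$. If there were no such point, duality would produce a distribution over clients as an obstruction. By type, $s$ samples would already exhibit it, and $\Phi$ contains their certificate. This resembles round-or-cut, except that all the cuts that could be needed are generated in advance. It remains to enumerate $x$ up to small $\Phi$-distance, and type shows that polynomially many choices suffice.

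For the approximation scheme, we keep a lower bound on the distance from each client to each optimal center, and cluster according to these bounds. Either this clustering is nearly optimal, or its dual certificate raises the bounds by a fixed amount. Evaluating the certificate at the unknown centers takes only a bounded number of guesses.

For hardness, we encode a constraint satisfaction problem in a norm within distortion $4$ of $\ell_1$. Clients are hashed views of an assignment. A satisfying assignment yields $k$ centers that cover every client, whereas in a far-from-satisfiable instance each center is useful to much less than a $1/k$ fraction of them.

\subsection{Other Related Works and Discussion}

Approximate centroid sets were introduced by Matou\v{s}ek~\cite{Mat}, with size exponential in the dimension. Dimension-free Euclidean constructions and approximation schemes appear in~\cite{IKI,BHI,KSS}. Ackermann, Bl\"omer, and Sohler~\cite{ABS} extend the schemes to distances whose $1$-median can be approximated from a sample. Abbasi et al.~\cite{Abbasi} give parameterized schemes for spaces of bounded scatter dimension, and we borrow their idea of first computing per-client upper bounds on the optimal distances.

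Our basic tool is Maurey's empirical method~\cite{Maurey}. Lemma~\ref{lem:surrogate} is related to dimension-free Helly theorems~\cite{ABMT,Ivanov}. Lemma~\ref{lem:net} is a constructive special case of the duality of entropy numbers in spaces of nontrivial type~\cite{BPST,AMST}. Our lower bounds use the $\ell_\infty$-type functionals of~\cite{CKL}, and a random shift in the spirit of Feige and Kilian~\cite{FK}.

Two limitations should be stated. First, the dichotomy is up to bounded distortion, so (B) says nothing about the $\ell_1$ norm itself. Second, the exact thresholds we obtain are for fixed-parameter time. We do not determine the best polynomial-time ratio in case (B) or in general metric spaces. In particular, we leave open whether continuous $k$-median in $\ell_\infty$ has a polynomial-time $(2+\eps)$-approximation.

\paragraph*{Organization of this Paper}
Section~\ref{sec:dom} proves (A1), Section~\ref{sec:epas} proves (A2), and Section~\ref{sec:hard} proves (B). The two propositions mentioned above are in the appendices.

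\section{Preliminaries}\label{sec:prelim}

Let $E=(\RR^m,\norm{\cdot})$ have unit ball $B$. Its dual $E^*$ has norm $\norm{\cdot}_*$ and unit ball $B^*$. We write $d(v,S)=\min_{z\in S}\norm{v-z}$.

\begin{definition}[\contkp]
Given $E$, a set $C$ of $n$ rational points, and $k$, find $S\subseteq\RR^m$ with $|S|\le k$ that minimizes $\sum_{v\in C}d(v,S)^p$.
\end{definition}

In continuous $\lambda$-UFL, the size of $S$ is unrestricted and the objective is $\lambda|S|+\sum_{v}d(v,S)$.

The norm is given by an oracle that evaluates it to any requested precision, together with an integer $L$ such that $2^{-L}\norm{x}_2\le\norm{x}\le2^L\norm{x}_2$. The input size counts $m$, $L$, and the bits of $C$. In polynomial time, the ellipsoid method evaluates the dual norm, and finds a feasible point that minimizes an evaluable Lipschitz convex function over a norm ball up to any additive tolerance~\cite{GLS}. We state these tolerances explicitly. Elsewhere we treat norm values as exact, since using accurate estimates changes only the constants. ETH is understood in its randomized form when the algorithm is randomized.

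\begin{definition}
$E\in\Norms(X,D)$ if some linear map $T:E\to X$ satisfies $\norm{x}\le\norm{Tx}_X\le D\norm{x}$ for all $x$.
\end{definition}

A space has \emph{type $q$} with constant $\tau$ if $\Exp\norm{\sum_i\xi_ix_i}^q\le\tau^q\sum_i\norm{x_i}^q$ for all finite sequences $(x_i)$, where the $\xi_i$ are independent uniform signs. It has \emph{nontrivial type} if this holds for some $q>1$ and $\tau<\infty$. We use two classical results~\cite{Giesy,Pisier,MP}.

\begin{fact}\label{fact:type}
(i) $X$ has no nontrivial type if and only if, for all $m$ and $\eta>0$, the space $\ell_1^m$ embeds linearly in $X$ with distortion at most $1+\eta$. (ii) $X$ has nontrivial type if and only if $X^*$ does.
\end{fact}

\begin{definition}
A normed space is \emph{$(s,\delta)$-averaging} if, for every finitely supported random vector $Z$ in its unit ball, independent copies $Z_1,\dots,Z_s$ satisfy $\Exp\norm{\frac1s\sum_iZ_i-\Exp Z}\le\delta$.
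\end{definition}

In such a space, every convex combination of vectors from the unit ball is within $\delta$ of an average of $s$ of them, with repetitions allowed.

\begin{lemma}\label{lem:avg}
If $X$ has nontrivial type, then for all $D$ and $\delta>0$ there is $s$ such that $E$ and $E^*$ are $(s,\delta)$-averaging for every $E\in\Norms(X,D)$.
\end{lemma}
\begin{proof}
The space $E$ is within distortion $D$ of a subspace of $X$, so $E^*$ is within distortion $D$ of a quotient of $X^*$. Type passes to subspaces and quotients, and distortion multiplies its constant by at most $D$. By Fact~\ref{fact:type}(ii), both $E$ and $E^*$ have type $q>1$ with constant $\tau$, where $q$ and $\tau$ depend only on $X$ and $D$. By symmetrization, $\Exp\norm{\sum_i(Z_i-\Exp Z)}\le2\,\Exp\norm{\sum_i\xi_iZ_i}\le2\tau s^{1/q}$. This is at most $\delta s$ for large $s$.
\end{proof}

For a finite set $\Phi\subseteq B^*$ with $\Phi=-\Phi$, let $\norm{x}_\Phi=\max_{\varphi\in\Phi}\varphi(x)$. This is a seminorm, and $\norm{x}_\Phi\le\norm{x}$.

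\section{Dominating Sets}\label{sec:dom}

By Lemma~\ref{lem:avg}, the following theorem implies (A1).

\begin{theorem}\label{thm:dom}
Let $0<\eps\le1$ and $\delta=\eps/14$, and suppose that $E$ and $E^*$ are $(s,\delta)$-averaging. A $(1+\eps)$-dominating set of size $O(n^2\log(4/\eps))\cdot(2sn^s)^{s^2}$ can be computed in time polynomial in this bound and the input size.
\end{theorem}

We first handle centers in the unit ball, with additive error. The clients may lie anywhere.

\subsection{A seminorm that can be realized}

\begin{lemma}\label{lem:surrogate}
Suppose that $E^*$ is $(s,\delta)$-averaging. By solving $n^s$ convex programs, we can compute a symmetric set $\Phi\subseteq B^*$ of size at most $2sn^s$ with the following property. For every $x\in B$ there is $z\in B$ such that
\[
\norm{v-z}\le\norm{v-x}_\Phi+2\delta\qquad\text{for all }v\in C.
\]
\end{lemma}
\begin{proof}
For $J=(v_1,\dots,v_s)\in C^s$ and $\varphi_1,\dots,\varphi_s\in B^*$, put
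\[
\val_J(\varphi_1,\dots,\varphi_s)=\min_{x'\in B}\frac1s\sum_{i}\varphi_i(v_i-x')
=\frac1s\sum_i\varphi_i(v_i)-\Big\lVert\frac1s\sum_i\varphi_i\Big\rVert_* .
\]
This function is concave. Compute functionals $\varphi^J_1,\dots,\varphi^J_s$ that maximize it up to $\delta$. Let $\Phi$ consist of all the $\pm\varphi^J_i$.

Fix $x\in B$ and a distribution $\nu$ on $C$. Write $\norm{v-z}=\max_{\psi\in B^*}\psi(v-z)$ and apply the minimax theorem. This gives functionals $\psi_v\in B^*$, one for each client, such that
\begin{equation}\label{eq:dual}
\min_{z\in B}\Exp_{v\sim\nu}\norm{v-z}=\Exp_{v\sim\nu}\psi_v(v)-\norm{\Exp_{v\sim\nu}\psi_v}_* .
\end{equation}
For every $J\in C^s$,
\[
\frac1s\sum_i\norm{v_i-x}_\Phi\ \ge\ \val_J(\varphi^J_1,\dots,\varphi^J_s)\ \ge\ \frac1s\sum_i\psi_{v_i}(v_i)-\Big\lVert\frac1s\sum_i\psi_{v_i}\Big\rVert_*-\delta .
\]
Now draw the entries of $J$ independently from $\nu$. Since $E^*$ is averaging, the dual norm on the right has expectation at most $\norm{\Exp_\nu\psi_v}_*+\delta$. Together with~\eqref{eq:dual}, this gives
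\[
\min_{z\in B}\ \Exp_{v\sim\nu}\big[\norm{v-z}-\norm{v-x}_\Phi\big]\le2\delta .
\]
The expectation is convex in $z$ and linear in $\nu$, and the inequality holds for every $\nu$. By the minimax theorem, a single $z\in B$ satisfies it for all $\nu$, and in particular for all point masses.
\end{proof}

\subsection{A small net for the seminorm}

\begin{lemma}\label{lem:net}
Suppose that $E$ and $E^*$ are $(s,\delta)$-averaging, and let $\Phi\subseteq B^*$ be finite and symmetric. By solving $|\Phi|^s$ convex programs, we can compute $Y\subseteq B$ with $|Y|\le|\Phi|^{s^2}$ such that every $x\in B$ has some $y\in Y$ with $\norm{x-y}_\Phi\le4\delta$.
\end{lemma}
\begin{proof}
For each average $\psi$ of $s$ elements of $\Phi$, compute $w_\psi\in B$ with $\psi(w_\psi)\ge\norm{\psi}_*-\delta$. Let $W$ be the set of these points, and let $Y$ be the set of all averages of $s$ elements of $W$.

Fix $x\in B$. Every $\varphi\in\conv\,\Phi$ is within $\delta$ of one of the averages $\psi$, and then
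\[
\varphi(w_\psi)\ge\psi(w_\psi)-\delta\ge\norm{\psi}_*-2\delta\ge\norm{\varphi}_*-3\delta\ge\varphi(x)-3\delta .
\]
By the minimax theorem,
\[
\min_{w\in\conv W}\norm{x-w}_\Phi=\max_{\varphi\in\conv\Phi}\ \min_{w\in W}\varphi(x-w)\le3\delta .
\]
Since $E$ is averaging, the minimizer is within distance $\delta$ of a point of $Y$.
\end{proof}

\subsection{The algorithm}

\begin{algorithm}[H]\caption{Computing a dominating set}\label{alg:dom}
\begin{algorithmic}[1]
\State $F\gets C$
\For{each $c\in C$ and each power of two $\rho$ in $\bigcup_{u\in C\setminus\{c\}}\big[\frac\eps2\norm{u-c},\,2\norm{u-c}\big]$}
\State $C'\gets(C-c)/\rho$
\State Compute $\Phi$ for $C'$ by Lemma~\ref{lem:surrogate}, and $Y$ for $\Phi$ by Lemma~\ref{lem:net}
\For{each $y\in Y$}
\State Find $z_y\in B$ minimizing $\max_{v'\in C'}\big(\norm{v'-z_y}-\norm{v'-y}_\Phi\big)$ up to $\delta$ \Comment{convex in $z_y$}
\State Add $c+\rho z_y$ to $F$
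\EndFor
\EndFor
\State \Return $F$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
The outer loop runs $O(n^2\log(4/\eps))$ times, which gives the bounds on size and time. Fix $o\in\RR^m$. Let $c$ be a client nearest to $o$, and put $r=\norm{o-c}$.

Suppose first that no client $u$ has $r<\norm{u-c}<(1+1/\eps)r$. We show that $c$ dominates $o$. If $\norm{v-c}\le r$, then $\norm{v-c}\le\norm{v-o}$. If $\norm{v-c}\ge(1+1/\eps)r$, then $\norm{v-o}\ge r/\eps$, and so $\norm{v-c}\le\norm{v-o}+r\le(1+\eps)\norm{v-o}$.

Otherwise $r>0$, and the algorithm tries $c$ together with the power of two $\rho\in[r,2r)$. The point $x=(o-c)/\rho$ lies in $B$. Choose $y\in Y$ with $\norm{x-y}_\Phi\le4\delta$. By Lemma~\ref{lem:surrogate} applied to $y$, every $v'\in C'$ satisfies
\[
\norm{v'-z_y}\le\norm{v'-y}_\Phi+3\delta\le\norm{v'-x}+7\delta .
\]
Hence $z=c+\rho z_y$ satisfies $\norm{v-z}\le\norm{v-o}+14\delta r\le(1+\eps)\norm{v-o}$ for all $v\in C$.
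\end{proof}

\begin{corollary}\label{cor:ratios}
Let $X$ have nontrivial type, and fix $D$ and $\eps>0$. On $\Norms(X,D)$, the continuous problems have the following polynomial-time approximation ratios: $1+2/e+\eps$ for $k$-median, $\alpha_*+\eps$ for $\lambda$-UFL, $(3^p+1)/2+\eps$ for \contkp{} (randomized), and $1+\eps$ for $k$-center with outliers when $k$ is constant.
\end{corollary}
\begin{proof}
Replacing each optimal center by a point of $F$ that dominates it increases every client's distance by a factor of at most $1+\eps$. Form a rational metric on $F\supseteq C$ by taking shortest paths over $(1+\eps)$-accurate overestimates of the distances. For metrics with specified candidate centers, the ratios $1+2/e+\eps$, $\alpha_*$ and $(3^p+1)/2+\eps$ are proved in~\cite{OAI}, \cite{HMM} and~\cite{BGH}, respectively. For constant $k$, enumerate the $k$-subsets of $F$. Finally, rescale $\eps$.
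\end{proof}

\section{A Parameterized Approximation Scheme}\label{sec:epas}

We now prove (A2). Even in Euclidean space, enumerating a dominating set would take time $n^{\Omega(k)}$, so we need shorter lists.

\subsection{Lists of bounded size}

If a net only has to be accurate for an \emph{average} functional, its size can be made independent of the number of functionals.

\begin{lemma}\label{lem:short}
Suppose that $E$ and $E^*$ are $(s,\delta)$-averaging, and let $\mu$ be a finitely supported distribution on $B^*$. Draw $\psi_1,\dots,\psi_s$ independently from $\mu$, and let $Y$ be given by Lemma~\ref{lem:net} for $\Phi=\{\pm\psi_j\}$. Then $|Y|\le(2s)^{s^2}$, and for every $x\in B$,
\[
\Exp\Big[\min_{y\in Y}\Exp_{\psi\sim\mu}|\psi(x-y)|\Big]\le8\delta .
\]
\end{lemma}
\begin{proof}
Let $\Theta=\sup_{w\in B}\big(\Exp_\mu|\psi(w)|-\frac1s\sum_j|\psi_j(w)|\big)$. Symmetrization and the contraction principle~\cite[Section 4.2]{LT} give
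\[
\Exp\,\Theta\le2\,\Exp\sup_{w\in B}\frac1s\sum_j\xi_j|\psi_j(w)|\le2\,\Exp\Big\lVert\frac1s\sum_j\xi_j\psi_j\Big\rVert_*\le2\delta .
\]
The last step holds because the $\xi_j\psi_j$ are independent, identically distributed, of mean zero, and in $B^*$. Choose $y\in Y$ with $\norm{x-y}_\Phi\le4\delta$. Since $x-y\in2B$, we get $\Exp_\mu|\psi(x-y)|\le4\delta+2\Theta$.
\end{proof}

\subsection{Locating the optimal centers roughly}

For a vector $w$ indexed by $C$, write $|w|=(\sum_v|w_v|^p)^{1/p}$. Fix an optimal solution $O=\{o_1,\dots,o_k\}$ and an assignment of clients to nearest centers, and put $\opt=|d(\cdot,O)|$. We may assume that $C$ has more than $k$ distinct points. Then $\opt>0$, and every $o_i$ serves a client.

Run a constant-factor discrete algorithm, such as local search~\cite{GT}, with candidate set $C$. It gives $A\subseteq C$ with $|A|\le k$ such that $\Lambda=|d(\cdot,A)|$ satisfies $\opt\le\Lambda\le\alpha\cdot\opt$, where $\alpha$ depends only on $p$. Let $a(v)$ be the point of $A$ nearest to $v$, and let $n_a$ count the clients with $a(v)=a$. Define
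\[
u_v=d(v,A)+2\Lambda\,n_{a(v)}^{-1/p}.
\]
Every client $v$ with $a(v)=a$ has $d(a,O)\le d(v,A)+d(v,O)$, so $n_a^{1/p}d(a,O)\le2\Lambda$. Therefore
\begin{equation}\label{eq:u}
d(v,O)\le u_v,\qquad 2\Lambda/n\le u_v\le3\Lambda,\qquad |u|\le3k\Lambda .
\end{equation}

For each $i$, let $a_i\in A$ be nearest to $o_i$, and let $\rho_i$ be the smallest power of two that is at least $\max\{d(o_i,A),\Lambda/n\}$. If $o_i$ serves $v$, then $d(o_i,A)\le d(v,O)+d(v,A)\le2u_v$, and hence $\rho_i\le4u_v$. In particular $\rho_i\in[\Lambda/n,12\Lambda]$. There are $(k\cdot O(\log n))^k\le f(k)\,n$ possibilities for all the pairs $(a_i,\rho_i)$, and we try each of them. For the correct guess,
\[
o_i\in B_i:=a_i+\rho_iB,\qquad\text{and}\qquad I_v:=\{i:\rho_i\le4u_v\}\ \text{ contains the index of $v$'s optimal center.}
\]
Guesses that make some $I_v$ empty are discarded.

\subsection{The search}

Choose $\gamma>0$ with $(1+4\alpha\gamma)^p\le1+\eps$. Put $R=\lceil(24k^2/\gamma)^p\rceil$, and choose $\delta>0$ with $24kR(4\delta)^{1/p}\le\gamma/2$. Take $s$ from Lemma~\ref{lem:avg}. For $i\in I_v$ we maintain a number $\ell_{iv}\ge0$, which is meant to be a lower bound on $\norm{v-o_i}$.

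\begin{algorithm}[H]\caption{Search for one guess of $(a_i,\rho_i)_{i\le k}$}\label{alg:epas}
\begin{algorithmic}[1]
\State $\ell_{iv}\gets\max\{0,\norm{v-a_i}-\rho_i\}$ for all $v\in C$ and $i\in I_v$
\For{$R$ rounds}
\State For each $v$, let $i(v)\in I_v$ minimize $\ell_{iv}$; put $\ell_v=\ell_{i(v)v}$ and $P_i=\{v:i(v)=i\}$
\State Let $\val=\min_{z\in\prod_iB_i}\big|(\norm{v-z_{i(v)}})_v\big|$; record a solution of value at most $\val+\gamma\Lambda$
\State Compute functionals $\psi_v\in B^*$ satisfying~\eqref{eq:cert} below
\State For each $i$, apply Lemma~\ref{lem:short} to the uniform distribution on $(\psi_v)_{v\in P_i}$, and put $Y_i=a_i+\rho_iY$
\State \textbf{Branch} over all $(y_1,\dots,y_k)\in\prod_iY_i$ \Comment{$Y_i=\{a_i\}$ if $P_i=\emptyset$}
\State $\ell_{i(v)v}\gets\max\{\ell_{i(v)v},\ \psi_v(v-y_{i(v)})\}$ for all $v$
\EndFor
\end{algorithmic}
\end{algorithm}

The output is the cheapest solution recorded, over all guesses and branches. The functionals must satisfy
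\begin{equation}\label{eq:cert}
\big|\big(\max\{0,\psi_v(v-z_{i(v)})\}\big)_v\big|\ge\val-\gamma\Lambda\qquad\text{for all }z\in\textstyle\prod_iB_i .
\end{equation}
To compute them, let $p'$ be the conjugate exponent of $p$. Consider families of functionals $(g_v)$ for which $(\norm{g_v}_*)_v$ has $\ell_{p'}$-norm at most $1$. By the minimax theorem, $\val$ is the maximum over such families of the concave function
\[
\min_{z\in\prod_iB_i}\sum_vg_v(v-z_{i(v)})=\sum_vg_v(v-a_{i(v)})-\sum_i\rho_i\Big\lVert\sum_{v\in P_i}g_v\Big\rVert_* .
\]
Maximize it up to $\gamma\Lambda$, and set $\psi_v=g_v/\norm{g_v}_*$, or $\psi_v=0$ if $g_v=0$. H\"older's inequality then gives~\eqref{eq:cert}.

The search tree has depth $R$ and degree at most $(2s)^{ks^2}$. Each node solves a number of polynomial-size convex programs that is bounded in terms of $k$ and $s$. So the running time is as claimed, and (A2) follows from the next lemma.

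\begin{lemma}
For the correct guess, with probability at least $1/2$ the search records a solution $S$ with $|d(\cdot,S)|\le\opt+4\gamma\Lambda$.
\end{lemma}
\begin{proof}
Follow the branch that, in each round, takes $y_i\in Y_i$ minimizing $\sum_{v\in P_i}|\psi_v(o_i-y_i)|$. In round $t$, let $e^t_v=|\psi_v(o_{i(v)}-y_{i(v)})|$, and let $\Delta^t_v\ge0$ be the increase of $\ell_{i(v)v}$.

\emph{The lower bounds are nearly valid.} For $v\in P_i$ we have $e^t_v\le2\rho_i\le8u_v$. Conditional on the earlier rounds, Lemma~\ref{lem:short} gives
\[
\Exp\sum_{v\in P_i}(e_v^t)^p\le(2\rho_i)^{p-1}\cdot8\delta\rho_i|P_i|\le4\delta\sum_{v\in P_i}(8u_v)^p .
\]
By~\eqref{eq:u}, $\Exp|e^t|\le24k(4\delta)^{1/p}\Lambda\le\gamma\Lambda/(2R)$. So with probability at least $1/2$ we have $\sum_t|e^t|\le\gamma\Lambda$. Assume that this happens.

Initially $\ell_{iv}\le\norm{v-o_i}$, and an update in round $t$ uses a value of at most $\norm{v-o_i}+e^t_v$. Hence $\ell_{iv}\le\norm{v-o_i}+\sum_te^t_v$ throughout. Since $I_v$ contains the index of $v$'s optimal center, in every round
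\begin{equation}\label{eq:valid}
|(\ell_v)_v|\le\opt+\gamma\Lambda .
\end{equation}

\emph{In some round they barely increase.} As $y_i\in B_i$, the number $\ell_{iv}$ always lies within $\rho_i$ of $\norm{v-a_i}$. Thus $\sum_t\Delta^t_v\le\sum_{i\in I_v}2\rho_i\le8ku_v$, and
\[
\sum_t|\Delta^t|^p\le\sum_v\Big(\sum_t\Delta^t_v\Big)^p\le(24k^2\Lambda)^p .
\]
By the choice of $R$, some round $t$ has $|\Delta^t|\le\gamma\Lambda$.

In that round, $\ell_v+\Delta^t_v\ge\max\{0,\psi_v(v-y_{i(v)})\}$ for all $v$. Applying~\eqref{eq:cert} with $z=y$, and then~\eqref{eq:valid}, we get
\[
\val\le|(\ell_v)_v|+|\Delta^t|+\gamma\Lambda\le\opt+3\gamma\Lambda .
\]
The solution recorded in this round has value at most $\val+\gamma\Lambda$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

Every norm in this section satisfies
\begin{equation}\label{eq:l1}
\tfrac12\norm{w}_1\le\norm{w}\le2\norm{w}_1 .
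\end{equation}
By Fact~\ref{fact:type}(i) with $\eta=1/4$, such a norm belongs to $\Norms(X,5)$ whenever $X$ has no nontrivial type. We write $e_j$ for standard basis vectors.

\subsection{Dominating sets can be exponentially large}

\begin{proof}[Proof of (B1)]
Take one coordinate for each pair $(i,\sigma)\in[h]\times\{\pm1\}$ and one for each $a\in\{\pm1\}^h$. The $n=2h$ clients are the vectors $e_{i,\sigma}$. Define
\[
\norm{w}=\max\Big\{\tfrac12\norm{w}_1,\ \max_i\Big|2w_{i,+1}-2w_{i,-1}+\sum_aa_iw_a\Big|\Big\}.
\]
Then~\eqref{eq:l1} holds, $\norm{e_{i,a_i}-e_a}=1$, and $\norm{e_{i,+1}-e_{i,-1}}=4$. A point that dominates $e_a$ with factor $\alpha<2$ is at distance less than $2$ from every $e_{i,a_i}$. By the triangle inequality, it cannot do this for two different vectors $a$.
\end{proof}

\subsection{The reduction}

We start from the parameterized inapproximability theorem of Guruswami, Lin, Ren, Sun, and Wu. A 2-CSP has a set of variables, an alphabet $\Sigma$, and a set $\Gamma$ of $M$ constraints, each on two variables.

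\begin{theorem}[\cite{GLRSW}]\label{thm:pih}
Assuming ETH, there is $\gamma\in(0,1)$ such that no algorithm with running time $f(M)\,|\Sigma|^{O(1)}$ distinguishes satisfiable 2-CSPs from those in which every assignment violates at least $\gamma M$ constraints.
\end{theorem}

\begin{theorem}\label{thm:hard}
Fix $\eta\in(0,1/2)$. Given a 2-CSP, in time $f(M)\,|\Sigma|^{O(1)}$ we can construct $n$ clients, an integer $k$ bounded by a function of $M$, and a polynomial-time computable norm satisfying~\eqref{eq:l1}, with the following properties.
\begin{itemize}
\item If the 2-CSP is satisfiable, then some $k$ centers serve every client within distance $1+\eta$.
\item If every assignment violates at least $\gamma M$ constraints, then every point of the space is at distance less than $2-3\eta$ from at most $\eta n/(2k)$ clients.
\end{itemize}
\end{theorem}

This implies (B2), because the optimum is at most $(1+\eta)^pn$ in the first case and at least $(1-\eta/2)(2-3\eta)^pn$ in the second. It also gives hardness $2-\eps$ for $k$-center, with or without outliers. For $\lambda$-UFL, take $\lambda=\eta n/k$. The optimum is then at most $(1+2\eta)n$ in the first case. In the second case it is at least $(2-3\eta)n$, since no center saves more than $\lambda$ against a distance of $2-3\eta$ per client.

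\paragraph{Hashing.}
Identify $\Sigma$ with a subset of $\{0,1\}^\ell$, where $\ell=\lceil\log_2|\Sigma|\rceil\ge1$. Let $Q\ge8$ be a power of two, to be chosen as a function of $M$. Let $K$ be an extension of the field $\FF_Q$ with $Q\ell\le|K|<Q^2\ell$. For $\zeta\in K$ and an $\FF_Q$-linear map $\chi:K\to\FF_Q$, define $h(\sigma)=\chi(\sum_{i=1}^\ell\sigma_i\zeta^i)$. Let $H$ be this family of $|K|^2$ functions, counted with multiplicity. A nonzero polynomial of degree at most $\ell$ has at most $\ell$ roots, and a random $\chi$ maps a nonzero element to a uniform one. So, for $\sigma\ne\sigma'$ and any $b\in\FF_Q$,
\begin{equation}\label{eq:hash}
\Pr_{h\in H}[h(\sigma)-h(\sigma')=b]\le\ell/|K|+1/Q\le2/Q .
\end{equation}

\paragraph{Clients and atoms.}
A \emph{slot} is a pair $(g,x)$, where $g\in\Gamma$ and $x$ is a variable of $g$. There are $2M$ slots. Fix $r$ with $(1-\gamma/4)^r\le\eta$. A \emph{window} is an element of $\Win=\Gamma^r$, and we put $N=|\Win|=M^r$. The variables of a window are those of its constraints.
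\begin{itemize}
\item A \emph{client} is a choice of $h_{g,x}\in H$ and $y_{g,x}\in\FF_Q$ for every slot.
\item A \emph{shift} $b$ is a choice of $b_{g,x}\in\FF_Q$ for every slot. We let $k=Q^{2M}$ be the number of shifts.
\item An \emph{atom} is a triple $(T,\sigma,b)$. Here $T$ is a window, $\sigma$ is an assignment to the variables of $T$ that satisfies its constraints, and $b$ is a shift.
\end{itemize}
A client \emph{accepts} $(T,\sigma,b)$ if $y_{g,x}=h_{g,x}(\sigma(x))+b_{g,x}$ for every slot $(g,x)$ such that $x$ is a variable of $T$. The constraint $g$ need not belong to $T$.

There are $n=(|H|Q)^{2M}\le(Q^5\ell^2)^{2M}$ clients and at most $N|\Sigma|^{2r}k$ atoms. Since $\ell^{4M}\le(4M)!\,e^\ell$, both numbers are at most $f(M)|\Sigma|^{O(1)}$. Note also that $n/k\ge Q$.

\paragraph{The norm.}
The space has one coordinate for each client and one for each atom. Client $v$ is placed at $e_v$. Call $U\subseteq\Win$ \emph{large} if $|U|\ge(1-\eta)N$. Define
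\[
\varphi_{v,U}(w)=2w_v+\sum_{\substack{a\text{ accepted by }v\\ \text{window of }a\text{ in }U}}w_a,
\qquad
\norm{w}=\max\Big\{\tfrac12\norm{w}_1,\ \max_{v,\ U\text{ large}}|\varphi_{v,U}(w)|\Big\}.
\]
Then~\eqref{eq:l1} holds. For each $v$, the maximum over $U$ is found by sorting the contributions of the windows.

\paragraph{Completeness.}
Let $\sigma$ be a satisfying assignment. For each shift $b$, open the center
\[
o_b=\frac1N\sum_{T\in\Win}e_{(T,\sigma|_T,b)} .
\]
Given a client $v$, take $b_{g,x}=y_{g,x}-h_{g,x}(\sigma(x))$. Then $v$ accepts all the atoms in $o_b$, so $\varphi_{v,U}(e_v-o_b)=2-|U|/N\in[1,1+\eta]$ for large $U$. For $v'\neq v$ we have $|\varphi_{v',U}(e_v-o_b)|\le1$, and also $\frac12\norm{e_v-o_b}_1=1$. Hence $\norm{e_v-o_b}\le1+\eta$.

\subsection{Soundness}

Assume that every assignment violates at least $\gamma M$ constraints.

\begin{claim}\label{cl:few}
Let $G\subseteq\Win$ have $|G|>\eta N$, and fix one atom for each window in $G$. At most $(8/Q)^{\gamma/4}\,n/k$ clients accept all of these atoms.
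\end{claim}
\begin{proof}
Let $\Gamma'$ be the set of constraints that occur in windows of $G$. Since $|\Gamma'|^r\ge|G|>\eta M^r$, we have $|\Gamma'|>(1-\gamma/4)M$. Call a variable \emph{seen} if it belongs to a constraint of $\Gamma'$, and \emph{split} if two of the atoms give it different values.

Slots of unseen variables belong to constraints outside $\Gamma'$. So at least $2M-\gamma M/2$ slots have a seen variable.

Give each seen variable that is not split its common value, and extend the assignment arbitrarily. This satisfies every constraint of $\Gamma'$ that has no split variable. At least $\gamma M$ constraints are violated, so at least $3\gamma M/4$ constraints of $\Gamma'$ contain a split variable. Hence at least $3\gamma M/4$ slots have a split variable.

For a uniformly random client, the pairs $(h_{g,x},y_{g,x})$ are independent across slots. The equations imposed on a slot hold with probability at most $1/Q$ if its variable is seen. By~\eqref{eq:hash}, they hold with probability at most $(2/Q)(1/Q)$ if its variable is split. So the client accepts all the atoms with probability at most
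\[
Q^{-2M+\gamma M/2}\,(2/Q)^{3\gamma M/4}=\frac1k(8/Q)^{\gamma M/4}\le\frac1k(8/Q)^{\gamma/4}.\qedhere
\]
\end{proof}

Fix any point $z$, and call a client $v$ \emph{close} if $\norm{e_v-z}<2-3\eta$. If some client is close, then $\norm{z}_1<5$ by~\eqref{eq:l1}, so we assume this. At most $5/\eta$ clients have $|z_v|>\eta$. Call the other close clients \emph{typical}.

Let $v$ be typical. For every large $U$, the inequality $\varphi_{v,U}(e_v-z)<2-3\eta$ gives
\[
\sum_{\substack{a\text{ accepted by }v\\ \text{window of }a\text{ in }U}}z_a>3\eta-2z_v\ge\eta .
\]
Let $G_v$ be the set of windows in which the atoms accepted by $v$ have total weight $\sum_a|z_a|\ge\eta/N$. Then $|G_v|>\eta N$, since otherwise $U=\Win\setminus G_v$ would be large and would violate the last inequality.

Now select at most one atom from each window, independently across windows, choosing atom $a$ with probability $|z_a|/5$. Say that $v$ is \emph{caught} if, in every window of $G_v$, an atom accepted by $v$ is selected. Each typical client is caught with probability at least $(\eta/5N)^N$. On the other hand, Claim~\ref{cl:few} and a union bound over $G$ show that every selection catches at most $2^N(8/Q)^{\gamma/4}n/k$ clients. Therefore the number of close clients is at most
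\[
\left[\Big(\frac{10N}{\eta}\Big)^N\Big(\frac8Q\Big)^{\gamma/4}+\frac5{\eta Q}\right]\frac nk .
\]
We choose $Q$ large enough, in terms of $M$, $\eta$ and $\gamma$ only, that the bracket is at most $\eta/2$. This proves Theorem~\ref{thm:hard}, and completes the proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{The Factor $\beta$ Is Achievable in Fixed-Parameter Time}

The following sampling argument is essentially known (see~\cite{GJK}). We include it to show that (B2) is tight.

\begin{proposition}\label{prop:beta}
In every metric space, \contkp{} has a randomized $(2^p+\eps)$-approximation that runs in time $f(k,\eps)\,\poly(n)$ and opens centers only at clients.
\end{proposition}
\begin{proof}
Let $O$ be any solution, and put $\opt=|d(\cdot,O)|$. Take $A$ and $\Lambda\le\alpha\cdot\opt$ as in Section~\ref{sec:epas}. We may assume that $\Lambda>0$. Fix $\gamma\in(0,1]$, and choose $\theta>0$ with $\alpha(2\theta k/\gamma)^{1/p}\le\gamma$. Sample $\lceil\ln(2k)/\theta\rceil$ clients independently, with probabilities proportional to $d(v,A)^p$. Return the best choice of at most $k$ centers among $A$ and the samples.

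Consider a nonempty cluster $I$ of $O$ with center $o$. Let $\bar d_I=(|I|^{-1}\sum_{v\in I}d(v,o)^p)^{1/p}$ and $G=\{v\in I:d(v,o)\le(1+\gamma)\bar d_I\}$. By Markov's inequality, $|G|\ge\gamma|I|/2$. If $\sum_{v\in G}d(v,A)^p\ge\theta\Lambda^p$, then some sample lies in $G$ with probability at least $1-1/(2k)$. Otherwise, some $v\in G$ has $d(v,A)\le(2\theta/(\gamma|I|))^{1/p}\Lambda$.

So, with probability at least $1/2$, every cluster has an available point within $(1+\gamma)\bar d_I+(2\theta/(\gamma|I|))^{1/p}\Lambda$ of its center. By the triangle inequality for $|\cdot|$, the set $S$ of these points satisfies
\[
|d(\cdot,S)|\le\opt+(1+\gamma)\opt+(2\theta k/\gamma)^{1/p}\Lambda\le(2+2\gamma)\opt .
\]
Choosing $\gamma$ with $(2+2\gamma)^p\le2^p+\eps$ finishes the proof.
\end{proof}

\section{Quasi-Polynomial Time Without Type}

\begin{proposition}\label{prop:qp}
Fix $D$ and $\eps>0$. Let $E$ be within distortion $D$ of $\ell_1^m$, or of the trace norm on $m\times m$ matrices. A $(1+\eps)$-dominating set can be computed in time $\exp(O(\log^3(2m)\log^2(2n)))$ times a polynomial in the input size.
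\end{proposition}
\begin{proof}
The dual space is within distortion $D$ of $\ell_\infty^m$ or of the operator norm. By Hoeffding's inequality, or its matrix version~\cite{Tropp}, it is $(s,\delta)$-averaging with $s=O(D^2\log(2m)/\delta^2)$.

The proof of Theorem~\ref{thm:dom} uses the averaging property of $E$ itself only in the last sentence of the proof of Lemma~\ref{lem:net}. There it suffices to approximate a point $w\in\conv W$ within $\delta$ in the seminorm $\norm{\cdot}_\Phi$. Average $t$ independent samples from a distribution on $W$ with mean $w$. By Hoeffding's inequality, this fails with probability at most $|\Phi|e^{-t\delta^2/2}$, which is less than $1$ for some $t=O(\log|\Phi|/\delta^2)$. So we may let $Y$ consist of all averages of $t$ elements of $W$. Then $\log|Y|\le st\log|\Phi|=O(s^3\log^2(2n)/\delta^2)$, and the rest of the proof is unchanged.
\end{proof}

\end{document}
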